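\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{open}{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newcommand{\cp}{\operatorname{cap}}

\title[Maz'ya-type bounds for the whole spectrum]{Maz'ya-type bounds for the whole spectrum of nonlocal energies on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the translation invariant $p$-energies of L\'evy type whose Dirichlet frequencies, on every open set, can be read from the ellipsoids that the set contains up to negligible capacity. They are exactly the energies satisfying one inequality for translations. For $p=2$, they are those whose symbol is almost increasing along rays. The class includes all stable energies, however singular, and all kernels which decrease along rays, with no scaling assumption. For these energies we prove two-sided estimates for every min-max eigenvalue, with constants independent of its index, and for the sharp Poincar\'e-Sobolev constants with every exponent $0<q<\infty$. Any negligibility parameter $0<\gamma<1$ is allowed. In the special case of the first frequency of the fractional $p$-Laplacian, this solves an open problem of Bozzola and Talluri.
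\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and goal of the paper}
Let $N\ge1$ and $1\le p<\infty$. Let $\nu,\sigma$ be nonnegative Borel measures on $\R^N\setminus\{0\}$, not both zero, such that
\[
\int\min\{1,|h|\}^p\,d\nu(h)+\int|\theta|^p\,d\sigma(\theta)<\infty .
\]
With the notation $\Delta_hu=u(\cdot+h)-u$, we call {\it $p$-L\'evy energy} the functional
\begin{equation}\label{energy}
\E(u)=\int\|\Delta_hu\|_p^p\,d\nu(h)+\int\|\theta\cdot\nabla u\|_p^p\,d\sigma(\theta).
\end{equation}
The terminology follows \cite{Fo}. The choice $d\nu=|h|^{-N-sp}\,dh$, $\sigma=0$ gives the fractional energy $[u]^p_{W^{s,p}(\R^N)}$. The choice $\nu=0$, with $\sigma$ uniform on the unit sphere, gives a multiple of $\|\nabla u\|_p^p$. For $p=2$, one obtains the Dirichlet forms of all symmetric L\'evy processes.

Given a nonempty open set $\Omega\subseteq\R^N$, we are interested in its {\it sharp Poincar\'e-Sobolev constants}
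\[
\lambda_{p,q}(\Omega)=\inf\big\{\E(u)\,:\,u\in C_0^\infty(\Omega),\ \|u\|_q=1\big\},\qquad 0<q<\infty,
\]
and in its {\it min-max eigenvalues}
\[
\lambda_k(\Omega)=\inf_{\mathcal A}\,\max_{u\in\mathcal A}\E(u),\qquad k\ge1 .
\]
Here $\mathcal A$ ranges over the compact symmetric subsets of $\{u\in X_0(\Omega):\|u\|_p=1\}$ with Krasnosel'ski\u{\i} genus at least $k$, and $X_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ for the norm $\|u\|_p+\E(u)^{1/p}$. Thus $\lambda_1=\lambda_{p,p}$. When $p=2$, the $\lambda_k$ are the usual Courant-Fischer values.

The problem of estimating these numbers on both sides, with no assumption on $\Omega$, has a long history for local energies. Its solution requires capacity, see \cite[Chapters 14 and 15]{Maz}, where the range $q<p$ is also treated. Maz'ya and Shubin \cite{MS} proved that the first eigenvalue of the Laplacian is comparable to $R^{-2}$, where $R$ is the supremum of the radii of the balls whose part outside $\Omega$ has at most a fraction $\gamma$ of their capacity. Any $0<\gamma<1$ may be used. Bozzola and Brasco \cite{BB} obtained the analogous result for the $p$-Laplacian. For the Laplacian, capacitary estimates of the higher eigenvalues go back to Rozenblum \cite{Ro}. They are close in spirit to the counting of boxes by Fefferman and Phong \cite{Fe} and to the landscape bounds of \cite{DFM,BFS}.

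The nonlocal problem was taken up by Bozzola and Talluri \cite{BT}, whose paper is our starting point. For the fractional energy with $sp\le N$ and $p\le q<p_s^*$, they bound $\lambda_{p,q}(\Omega)$ on both sides by a power of a fractional capacitary inradius. When $p>1$, their upper bound needs $\gamma$ to be below a threshold, and they ask whether this restriction can be removed. More recently, Hardy inequalities with a capacitary distance were proved in \cite{CFXYYZ}. These strengthen the lower bound, again for isotropic Sobolev energies.

We ask here {\it for which energies \eqref{energy} such a description holds, and how much of the spectrum it captures}. We give a necessary and sufficient condition. Whenever the description holds for the first eigenvalue, it turns out to hold for all the eigenvalues and all the constants $\lambda_{p,q}$.

A general energy has no scaling and may have a different order in each direction. Balls are then inadequate (Example \ref{ex:balls}), and we replace them by ellipsoids. An {\it ellipsoid} is a set $K=x_0+T(B_1)$, with $T$ linear and invertible. We write $tK=x_0+T(B_t)$ and $|h|_K=|T^{-1}h|$, and we attach to $K$ the explicit number
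\[
\Phi(K)=\int\min\{1,|h|_K\}^p\,d\nu(h)+\int|\theta|_K^p\,d\sigma(\theta).
\]
The capacity of a compact set $F\subseteq\overline K$ is
\[
\cp(F;2K)=\inf\big\{\E(\varphi)\,:\,\varphi\in C_0^\infty(2K),\ \varphi\ge1\text{ on }F\big\}.
\]

\begin{definition}
Let $0<\gamma<1$. An ellipsoid $K$ is {\it $\gamma$-admissible} for $\Omega$ if
\[
\cp\big(\overline K\setminus\Omega;2K\big)\le\gamma\,\cp\big(\overline K;2K\big).
\]
The {\it $k$-th capacitary frequency} of $\Omega$ is
\[
\Lambda_{k,\gamma}(\Omega)=\inf\Big\{\max_{1\le i\le k}\Phi(K_i)\,:\,K_1,\dots,K_k\text{ pairwise disjoint and $\gamma$-admissible}\Big\}.
\]
\end{definition}

To state the condition on the energy, we set
\[
\Psi(\xi)=\int\min\{1,|\xi\cdot h|\}^p\,d\nu(h)+\int|\xi\cdot\theta|^p\,d\sigma(\theta),
\qquad
\kappa(h)=\inf_{\xi\cdot h=1}\Psi(\xi).
\]
The number $\Psi(\xi)$ is the analogue of $\Phi$ for the slab $\{|\xi\cdot x|<1\}$. We say that $\E$ satisfies the {\it translation inequality} with constant $D\ge1$ if
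\begin{equation}\label{T}\tag{T}
\kappa(h)\,\|\Delta_hu\|_p^p\le D\,\E(u),\qquad\text{for every }h\ne0\text{ and }u\in C_0^\infty(\R^N).
\end{equation}
For the fractional energy, this is the familiar bound $\|\Delta_hu\|_p^p\le C\,s(1-s)\,|h|^{sp}\,[u]^p_{W^{s,p}(\R^N)}$.

\subsection{Main Theorems}

\begin{theorem}[Lower bound]\label{thm:lower}
For a $p$-L\'evy energy, the following facts are equivalent.
\begin{itemize}
\item[(a)] The inequality \eqref{T} holds for some $D$.
\item[(b)] There is $c_0>0$ such that
\[
c_0\,\gamma\,\Lambda_{k,\gamma}(\Omega)\le\lambda_k(\Omega)
\]
for every open set $\Omega$, every $k\ge1$ and every $0<\gamma<1$.
\item[(c)] There are $0<\gamma<1$ and $c_1>0$ such that $c_1\,\Lambda_{1,\gamma}(\Omega)\le\lambda_1(\Omega)$ for every bounded open set $\Omega$.
\end{itemize}
Under {\rm(a)}, one can take $c_0=c(N,p)/D$. If $p=2$, these facts are also equivalent to the following one.
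\begin{itemize}
\item[(d)] The symbol $\psi(\xi)=\int|e^{i\xi\cdot h}-1|^2\,d\nu+\int|\xi\cdot\theta|^2\,d\sigma$ is almost increasing along rays: there is $M$ such that $\psi(\tau\xi)\le M\,\psi(\xi)$ for all $\xi\in\R^N$ and $0\le\tau\le1$.
\end{itemize}
\end{theorem}

The opposite estimate requires no assumption on the energy.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $p$-L\'evy energy, every open set $\Omega$, every $k\ge1$ and every $0<\gamma<1$,
\[
\lambda_k(\Omega)\le C(N,p,\gamma)\,\Lambda_{k,\gamma}(\Omega).
\]
\end{theorem}

The same ellipsoids govern the Poincar\'e-Sobolev constants. Let $V_\gamma(\lambda)\in[0,\infty]$ be the supremum of $\sum_i|K_i|$ over the finite families of pairwise disjoint $\gamma$-admissible ellipsoids with $\Phi(K_i)\le\lambda$. We define
\[
\Theta_{q,\gamma}(\Omega)=
\begin{cases}
\inf\big\{\Phi(K)\,|K|^{1-\frac pq}\,:\,K\text{ is $\gamma$-admissible}\big\},&\text{if }q\ge p,\\[6pt]
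\displaystyle\Big(\int_0^\infty V_\gamma(\lambda)\,\lambda^{-\frac q{p-q}}\,\frac{d\lambda}\lambda\Big)^{-\frac{p-q}q},&\text{if }q<p,
\end{cases}
\]
where the last expression is zero if the integral diverges.

\begin{theorem}[Poincar\'e-Sobolev constants]\label{thm:pq}
Assume \eqref{T}. For every open set $\Omega$, every $0<q<\infty$ and every $0<\gamma<1$,
\[
c(N,p,q)\,\frac\gamma D\,\Theta_{q,\gamma}(\Omega)\le\lambda_{p,q}(\Omega)\le C(N,p,q,\gamma)\,\Theta_{q,\gamma}(\Omega).
\]
\end{theorem}

\begin{remark}[Scope]\label{rmk:scope}
By Proposition \ref{prop:classes}, inequality \eqref{T} holds with $D=D(N,p)$, for any $\sigma$, when $\nu$ is a sum of measures of the following types:
\begin{itemize}
\item measures having a density which is nonincreasing along each ray from the origin;
\item stable measures $r^{-1-\alpha}\,dr\,d\mu(\omega)$ in polar coordinates, where $0<\alpha<p$ and $\mu$ is any finite measure on the sphere;
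\item rotation invariant measures, if $N\ge2$.
\end{itemize}
This covers singular and degenerate energies, mixed local-nonlocal ones, kernels of order zero and integrable kernels. For all of them, the constants in the Main Theorems {\it do not depend on the energy}. If $\Psi$ is radial, the proofs of the lower bounds produce balls, so the three theorems remain true with balls in place of ellipsoids.
\end{remark}

For the fractional energy we have $\Phi(B_r)=N|B_1|\,r^{-sp}/(p\,s\,(1-s))$. Let $R_{k,\gamma}(\Omega)$ be the supremum of the numbers $r$ for which there exist $k$ pairwise disjoint $\gamma$-admissible balls of radius at least $r$. Then $R_{1,\gamma}$ is the capacitary inradius of \cite{BT}, and the Main Theorems give the following.

\begin{corollary}\label{cor:frac}
Let $0<s<1$ and $\E(u)=[u]^p_{W^{s,p}(\R^N)}$. For every open set $\Omega$, every $k\ge1$ and every $0<\gamma<1$,
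\[
\frac{c(N,p)\,\gamma}{R_{k,\gamma}(\Omega)^{sp}}\le s\,(1-s)\,\lambda_k(\Omega)\le\frac{C(N,p,\gamma)}{R_{k,\gamma}(\Omega)^{sp}}.
\]
If $q\ge p$ and $\alpha:=sp-N+Np/q>0$, then
\[
\frac{c(N,p,q)\,\gamma}{R_{1,\gamma}(\Omega)^{\alpha}}\le s\,(1-s)\,\lambda_{p,q}(\Omega)\le\frac{C(N,p,q,\gamma)}{R_{1,\gamma}(\Omega)^{\alpha}}.
\]
\end{corollary}

The very last inequality answers the question of \cite{BT} in the affirmative. Since our constants do not depend on $k$, we also obtain a universal inequality in which capacity no longer appears. For the Laplacian, bounds of this kind are known from commutator identities \cite{HH}.

\begin{corollary}\label{cor:universal}
Assume \eqref{T}. For every open set $\Omega$ and $1\le j\le k$,
\[
\lambda_k(\Omega)\le C(N,p)\,D\,\Big(\frac kj\Big)^{\frac pN}\lambda_j(\Omega).
\]
For the fractional energy, the exponent $p/N$ can be replaced by $sp/N$.
\end{corollary}

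\subsection{Strategy of the proofs}
{\it Comments on the proof of Theorem \ref{thm:lower}.} As in \cite{Maz,MS,BB,BT}, we tile the space and use a Maz'ya-Poincar\'e inequality on each tile. Two points are different. The shape of the tiles has to change with the spectral level $\lambda$, and we obtain it from the polar of the set $\{\Psi\le\lambda\}$. Moreover, we do not need a Poincar\'e-Wirtinger inequality on a single tile: we only estimate the sum of the oscillations over all the tiles, and for this \eqref{T} is enough.

For the converse, we decompose the increment $\Delta_hu$ into functions whose supports are sparse in the direction of $h$. An ellipsoid which is admissible for such a support must be short in that direction. The decomposition is inspired by Krieger's marker lemma in symbolic dynamics \cite{Kr}.

\smallskip\noindent
{\it Comments on the proof of Theorem \ref{thm:upper}.} The test function is the one of \cite{MS}, namely a cut-off of $1-\varphi$, where $\varphi$ almost realizes the capacity of $\overline K\setminus\Omega$. The difficulty is to show that $1-\varphi$ is not too small. In \cite{MS,BB} this rests on explicit radial computations, which have no counterpart for a general energy. We argue instead that a function which is close to $1$ on $K$ in the mean can be deformed into a competitor for $\cp(\overline K;2K)$, with almost no increase of energy. The deformation is a shifted mollification, whose scale is selected by Plancherel's theorem.

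\smallskip
Theorem \ref{thm:pq} follows from these tools and Maz'ya's truncation method, see \cite{Maz,BCLS}. We make no attempt to optimize the constants, in particular as $\gamma\to1$.

\begin{open}
For $p\neq2$, find a condition on $\nu$ and $\sigma$ which is equivalent to \eqref{T} and as explicit as condition (d).
\end{open}

\subsection{Plan of the paper}
Section \ref{sec:2} collects elementary facts. Section \ref{sec:3} constructs the test functions for the upper bounds, and Section \ref{sec:4} contains the inequalities behind the lower bounds. The Main Theorems are proved in Section \ref{sec:5}. Appendix \ref{sec:app} gives criteria for \eqref{T} and two examples.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and functional spaces}
The letters $c,C$ denote positive constants depending only on $N$ and $p$. Further dependences are shown by subscripts. The space $\Lip(G)$ consists of the Lipschitz functions with compact support in the open set $G$. For a bounded Lipschitz function $u$ we set
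\[
\Gamma(u)(x)=\int|\Delta_hu(x)|^p\,d\nu(h)+\int|\theta\cdot\nabla u(x)|^p\,d\sigma(\theta),
\]
so that $\E(u)=\int\Gamma(u)\,dx$. Mollification does not increase $\E$. By dominated convergence, the mollifications of $u\in\Lip(\Omega)$ converge to $u$ in the norm of $X_0(\Omega)$. Hence such functions can be used in \eqref{T} and in the definitions of $\lambda_k$ and $\lambda_{p,q}$.

We will often use that $h\mapsto\|\Delta_hu\|_p$ is even, continuous and subadditive, and that $\|\Delta_hu\|_p\le\|h\cdot\nabla u\|_p$. We put
\[
\omega(u,\rho)=\sup_{|h|\le\rho}\|\Delta_hu\|_p .
\]
As $\rho\to0$, this tends to $0$ uniformly on compact subsets of $L^p(\R^N)$.

Only two properties of the genus are needed. The unit sphere of a $k$-dimensional space has genus $k$. An odd continuous map from a set of genus at least $k$ into $\R^n$, with $n<k$, has a zero.

The polar of $S\subseteq\R^N$ is $S^\circ=\{h:\xi\cdot h\le1\text{ for all }\xi\in S\}$. We refer to \cite{Sch} for polarity and for the theorems of Carath\'eodory and John.

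\subsection{Two expedient lemmas}

\begin{lemma}\label{lm:rules}
{\rm(i)} Let $u_1,\dots,u_n\in\Lip(\R^N)$. Then $\E(\max_iu_i)\le\sum_i\E(u_i)$. If the supports are pairwise disjoint, then $\E(\sum_iu_i)\le2^{p-1}\sum_i\E(u_i)$.

{\rm(ii)} Let $K$ be an ellipsoid and $G$ a bounded open set. Let $\eta\in\Lip(G)$ satisfy $0\le\eta\le1$ and $|\Delta_h\eta|\le L\,|h|_K$ for all $h$, with $L\ge1$. For every bounded Lipschitz function $u$,
\[
\E(\eta u)\le2^{p-1}\int_G\Gamma(u)\,dx+(2L)^p\,\Phi(K)\int_G|u|^p\,dx .
\]
\end{lemma}

\begin{proof}
The gradient terms are immediate, so we only consider the increments. For (i), we have $|\Delta_h\max_iu_i|\le\max_i|\Delta_hu_i|$. If the supports are disjoint, at most two of the numbers $\Delta_hu_i(x)$ are nonzero.

For (ii), let $y\in\{x,x+h\}$ be a point where $\eta$ takes the larger value. Then
\[
\Delta_h(\eta u)(x)=\min\{\eta(x),\eta(x+h)\}\,\Delta_hu(x)+u(y)\,\Delta_h\eta(x),
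\]
and $y\in G$ whenever $\Delta_h\eta(x)\ne0$. Hence
\[
2^{1-p}\,|\Delta_h(\eta u)(x)|^p\le1_G(x)\,|\Delta_hu(x)|^p+L^p\min\{1,|h|_K\}^p\,\big(|1_Gu|^p(x)+|1_Gu|^p(x+h)\big).
\]
It remains to integrate.
\end{proof}

The function $\Psi$ is continuous, even and nondecreasing along rays, and $\Psi(0)=0$. For $\lambda>0$, let $S_\lambda$ be the closed convex hull of $\{\Psi\le\lambda\}$.

\begin{lemma}\label{lm:psi}
We have $\Psi\le(N+1)\,\lambda$ on $S_\lambda$. Moreover, $\Phi(K)\le\sup\Psi$ for every ellipsoid $K$.
\end{lemma}

\begin{proof}
If $\xi$ is a convex combination of $\xi_0,\dots,\xi_N$, then $|\xi\cdot h|\le\max_i|\xi_i\cdot h|$, and so $\Psi(\xi)\le\sum_i\Psi(\xi_i)$. Carath\'eodory's theorem and continuity give the first claim.

If $\sup\Psi<\infty$, then $\sigma=0$. By Fubini's theorem, there is $\xi$ such that $\nu(\{\xi\cdot h=0\})=0$. Then $\Psi(t\xi)$ tends to the total mass of $\nu$ as $t\to\infty$, and this mass is at least $\Phi(K)$.
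\end{proof}

\subsection{Basic properties of capacity}

\begin{lemma}\label{lm:cap}
The value of $\cp(F;2K)$ does not change if we allow competitors in $\Lip(2K)$, nor if we require in addition that $0\le\varphi\le1$ and $\varphi=1$ near $F$. Moreover,
\begin{equation}\label{friedrichs}
\Phi(K)\,\|u\|_p^p\le5^p\,\E(u)\qquad\text{for }u\in\Lip(2K),
\end{equation}
and
\begin{equation}\label{capK}
c\,\Phi(K)\,|K|\le\cp(\overline K;2K)\le C\,\Phi(K)\,|K| .
\end{equation}
\end{lemma}

\begin{proof}
For the first claim, replace $\varphi$ by a mollification of $\min\{1,t\varphi_+\}$ and let $t\searrow1$.

Let $u\in\Lip(2K)$ and $n=\lceil4/|h|_K\rceil\le5/\min\{1,|h|_K\}$. The functions $u$ and $u(\cdot+nh)$ have disjoint supports, so $\|u\|_p\le\|\Delta_{nh}u\|_p\le n\,\|\Delta_hu\|_p$. In the same way, $|\theta|_K\,\|u\|_p\le4\,\|\theta\cdot\nabla u\|_p$. Integrating the $p$-th powers gives \eqref{friedrichs}, and with it the lower bound in \eqref{capK}. The upper bound is Lemma \ref{lm:rules}(ii) with $u=1$.
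\end{proof}

\section{Capacitary estimates on ellipsoids}\label{sec:3}

Inequality \eqref{T} is not assumed in this section. The next result is the reason why every $\gamma<1$ is allowed.

\begin{proposition}\label{prop:gap}
For every $0<\gamma<1$ there is $\varepsilon=\varepsilon(N,p,\gamma)\in(0,1)$ with the following property. If $K$ is an ellipsoid and $\varphi\in\Lip(2K)$ satisfies $0\le\varphi\le1$ and $\E(\varphi)\le\gamma\,\cp(\overline K;2K)$, then
\[
\int_K(1-\varphi)\,dx\ge\varepsilon\,|K| .
\]
\end{proposition}

\begin{proof}
An affine change of variables maps \eqref{energy} to an energy of the same form, so we may take $K=B_1$. We set
\[
m=\int_{B_1}(1-\varphi)\,dx,\qquad\mathfrak c=\cp(\overline{B_1};B_2)>0 .
\]
Let $W(x)=a(|x|)\,x/|x|$, where $a(r)=-r$ on $[0,1]$, $a(r)=4r-5$ on $[1,3/2]$ and $a(r)=1$ for $r\ge3/2$. This field is $4$-Lipschitz and $|W|\le1$. Fix a probability density $\zeta\in C_0^\infty(B_{1/4})$. For $0<\delta\le1/8$, define
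\[
\varphi_\delta=\varphi*\big(\delta^{-N}\zeta(\cdot/\delta)\big),\qquad v(x)=\varphi_\delta\big(x+\delta\,W(x)\big).
\]

{\it Step 1: $v$ is almost a competitor for $\mathfrak c$.} If $|x|\ge2-\delta/2$, then $|x+\delta W(x)|\ge2+\delta/2$ and $v(x)=0$. Thus $v\in\Lip(B_2)$. If $|x|\le1$, the ball of radius $\delta/4$ centered at $x+\delta W(x)=(1-\delta)x$ lies in $B_1$, so $1-v(x)\le C\,\delta^{-N}m$. Therefore
\begin{equation}\label{gap1}
(1-C\,\delta^{-N}m)\,\mathfrak c^{1/p}\le\E(v)^{1/p}.
\end{equation}

{\it Step 2: the energy of $v$.} With $W_t(x)=(1-t)\,W(x)+t\,W(x+h)$, we have
\[
\Delta_hv(x)=(\Delta_h\varphi_\delta)\big(x+\delta W(x)\big)+\delta\int_0^1\nabla\varphi_\delta\big(x+h+\delta W_t(x)\big)\cdot\Delta_hW(x)\,dt .
\]
Each map $x\mapsto x+\delta W_t(x)$ is a bijection whose inverse is $(1-4\delta)^{-1}$-Lipschitz. Since $|\Delta_hW|\le4\min\{1,|h|\}$, a change of variables gives
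\[
\|\Delta_hv\|_p\le(1-4\delta)^{-N/p}\Big(\|\Delta_h\varphi\|_p+4\min\{1,|h|\}\,\|\delta\nabla\varphi_\delta\|_p\Big).
\]
The chain rule gives the same bound for $\theta\cdot\nabla v$, with $\theta\cdot\nabla\varphi$ and $|\theta|$ on the right-hand side. By Minkowski's inequality, the assumption on $\varphi$ and \eqref{capK},
\begin{equation}\label{gap2}
\E(v)^{1/p}\le(1-4\delta)^{-N/p}\Big(\gamma^{1/p}+C\,\|\delta\nabla\varphi_\delta\|_p\Big)\,\mathfrak c^{1/p}.
\end{equation}

{\it Step 3: choice of $\delta$.} The sum $\sum_{j\in\Z}|2^{-j}\xi|^2\,|\widehat\zeta(2^{-j}\xi)|^2$ is bounded uniformly in $\xi$. By Plancherel's theorem,
\[
\sum_{j\ge3}\|2^{-j}\,\nabla\varphi_{2^{-j}}\|_2^2\le C\,\|\varphi\|_2^2\le C .
\]
Hence, for every integer $J\ge3$, there is $\delta\in[4^{-J},2^{-J}]$ such that $\|\delta\nabla\varphi_\delta\|_2^2\le C/J$. The function $\delta\nabla\varphi_\delta$ is bounded by $C$ and supported in $B_3$, so $\|\delta\nabla\varphi_\delta\|_p\le C\,J^{-1/(2p)}$. Now \eqref{gap1} and \eqref{gap2} yield
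\[
1-C\,4^{JN}m\le(1-2^{2-J})^{-N/p}\big(\gamma^{1/p}+C\,J^{-1/(2p)}\big).
\]
We fix $J=J(N,p,\gamma)$ so large that the right-hand side is at most $(1+\gamma^{1/p})/2$. Then $m\ge c\,4^{-JN}(1-\gamma^{1/p})$.
\end{proof}

\begin{lemma}\label{lm:bump}
There is $\beta=\beta(N,p,\gamma)>0$ such that, if $K$ is $\gamma$-admissible for $\Omega$, then there exists $f_K\in\Lip(K\cap\Omega)$ with
\[
0\le f_K\le1,\qquad|\{f_K=1\}|\ge\beta\,|K|,\qquad\E(f_K)\le C_\gamma\,\Phi(K)\,|K| .
\]
In particular, $|K\cap\Omega|\ge\beta\,|K|$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:cap}, there is $\varphi\in\Lip(2K)$ with $0\le\varphi\le1$, $\varphi=1$ near $\overline K\setminus\Omega$ and $\E(\varphi)\le\frac{1+\gamma}2\cp(\overline K;2K)$. Let $\varepsilon$ be given by Proposition \ref{prop:gap} for the parameter $(1+\gamma)/2$. Then $1-\varphi\ge\varepsilon/2$ on a subset of $K$ of measure at least $\varepsilon|K|/2$.

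Take $\eta\in\Lip(K)$ as in Lemma \ref{lm:rules}(ii), with $L=8N/\varepsilon$ and $\eta=1$ on $(1-\frac\varepsilon{4N})K$. The part of $K$ where $\eta\ne1$ has measure at most $\varepsilon|K|/4$. The function
\[
f_K=\min\Big\{1,\frac2\varepsilon\,\eta\,(1-\varphi)\Big\}
\]
belongs to $\Lip(K\cap\Omega)$ and equals $1$ on a set of measure at least $\varepsilon|K|/4$. The bound on its energy follows from Lemma \ref{lm:rules}(ii) and \eqref{capK}.
\end{proof}

\section{Poincar\'e inequalities}\label{sec:4}

Throughout this section we assume \eqref{T}. We first find the shape which corresponds to a given spectral level. The parameter $\rho$ below is needed only because $S_\lambda$ may be unbounded.

\begin{lemma}\label{lm:ellipsoid}
Let $0<\lambda<\sup\Psi$. For every sufficiently small $\rho>0$, there is an ellipsoid $K=T(B_1)$ such that $\lambda\le\Phi(K)\le C\,\lambda$ and
\begin{equation}\label{modulus}
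\|\Delta_hu\|_p\le2\,\Big(\frac{D\,\E(u)}\lambda\Big)^{1/p}+\omega(u,\rho),\qquad\text{for }h\in K,\ u\in\Lip(\R^N).
\end{equation}
If $\Psi$ is radial, then $K$ is a ball.
\end{lemma}

\begin{proof}
Choose $\xi_0$ with $\Psi(\xi_0)=\lambda$ and let $\rho\le1/|\xi_0|$. The set $S=S_\lambda\cap\overline{B_{1/\rho}}$ is a symmetric convex body containing $\xi_0$. By John's theorem, there is $K=T(B_1)$ such that $K\subseteq S^\circ\subseteq\sqrt N\,\overline K$, and $K$ is a ball if $S$ is. By polarity, $S\subseteq K^\circ\subseteq\sqrt N\,S$.

Since $\xi_0\in K^\circ$, we have $|\xi_0\cdot h|\le|h|_K$, and so $\lambda\le\Phi(K)$. Let $\xi_1,\dots,\xi_N$ be the rows of the matrix $T^{-1}/\sqrt N$. They belong to $S$, and $|h|_K\le N\max_{1\le i\le N}|\xi_i\cdot h|$. By Lemma \ref{lm:psi},
\[
\Phi(K)\le N^p\sum_{i=1}^N\Psi(\xi_i)\le N^{p+1}(N+1)\,\lambda .
\]

Finally, $S^\circ$ is the closed convex hull of $S_\lambda^\circ\cup\overline{B_\rho}$, so it is contained in the closed convex set $S_\lambda^\circ+\overline{B_\rho}$. Thus every $h\in K$ can be written as $h_1+h_2$, with $h_1\in S_\lambda^\circ$ and $|h_2|\le\rho$. If $h_1\ne0$ and $\xi\cdot h_1=2$, then $\xi\notin S_\lambda$. This shows that $\kappa(h_1/2)\ge\lambda$. Now \eqref{modulus} follows from \eqref{T} and from $\|\Delta_hu\|_p\le2\,\|\Delta_{h_1/2}u\|_p+\|\Delta_{h_2}u\|_p$.
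\end{proof}

To an ellipsoid $K=T(B_1)$ we associate the sets
\begin{equation}\label{grid}
K_z=T(2z+B_1),\qquad Q_z=T\big(2z+(-1,1)^N\big),\qquad Q_z^*=T\big(2z+(-2,2)^N\big),\qquad z\in\Z^N .
\end{equation}
The $Q_z$ tile $\R^N$ up to a null set, and each point lies in at most $2^N$ of the $Q_z^*$. We have $K_z\subseteq Q_z$ and $2K_z\subseteq Q_z^*$. Let $m_z(u)$ be the mean of $u$ over $Q_z^*$.

\begin{lemma}[Maz'ya-Poincar\'e]\label{lm:MP}
Let $\lambda,\rho,K$ be as in Lemma \ref{lm:ellipsoid}. For $u\in\Lip(\Omega)$, set
\[
e_z(u)=\int_{Q_z^*}\Big(|u-m_z(u)|^p+\frac{\Gamma(u)}\lambda\Big)\,dx .
\]
Then
\begin{equation}\label{sum}
\sum_{z\in\Z^N}e_z(u)\le C\,\Big(\frac{D\,\E(u)}\lambda+\omega(u,\rho)^p\Big).
\end{equation}
Moreover,
\begin{equation}\label{bad}
\int_{Q_z}|u|^p\,dx\le\frac C\gamma\,e_z(u)\qquad\text{whenever $K_z$ is not $\gamma$-admissible.}
\end{equation}
\end{lemma}

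\begin{proof}
The difference of two points of $Q_z^*$ lies in $P=T((-4,4)^N)\subseteq4NK$. By Jensen's inequality and the bounded overlap,
\[
\sum_z\int_{Q_z^*}|u-m_z(u)|^p\,dx\le\frac{2^N}{|Q_0^*|}\int_P\|\Delta_hu\|_p^p\,dh\le4^N(4N)^p\sup_{h\in K}\|\Delta_hu\|_p^p .
\]
Together with \eqref{modulus} and $\sum_z\int_{Q_z^*}\Gamma(u)\,dx\le2^N\E(u)$, this proves \eqref{sum}.

Suppose that $K_z$ is not $\gamma$-admissible. Take $\eta\in\Lip(2K_z)$ as in Lemma \ref{lm:rules}(ii), with $L=2$ and $\eta=1$ on $\overline{K_z}$. The function $\eta\,(m_z(u)-u)$ equals $m_z(u)$ on $\overline{K_z}\setminus\Omega$. By \eqref{capK} and Lemma \ref{lm:rules}(ii),
\[
c\,\gamma\,\lambda\,|Q_z|\,|m_z(u)|^p\le|m_z(u)|^p\,\cp\big(\overline{K_z}\setminus\Omega;2K_z\big)\le\E\big(\eta\,(m_z(u)-u)\big)\le C\,\lambda\,e_z(u).
\]
We obtain \eqref{bad} by inserting this in the estimate
\begin{equation}\label{any}
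\int_{Q_z}|u|^p\,dx\le2^{p-1}\big(e_z(u)+|Q_z|\,|m_z(u)|^p\big),
\end{equation}
which is valid for every $z$.
\end{proof}

For the Poincar\'e-Sobolev constants, we also need to control the volume of the ellipsoids.

\begin{lemma}\label{lm:levels}
Let $f\in\Lip(\Omega)$ satisfy $0\le f\le1$ and $f=1$ on a nonempty open set $O$. There is a finite family of pairwise disjoint $\gamma$-admissible ellipsoids $K_i$ such that
\[
\Phi(K_i)\le\frac{C\,D}\gamma\,\frac{\E(f)}{|O|},\qquad|K_i|\le2\,|\{f>0\}|,\qquad\sum_i|K_i|\ge c\,|O| .
\]
\end{lemma}

\begin{proof}
Let $\lambda=A\,D\,\E(f)/(\gamma\,|O|)$, with $A=A(N,p)$ to be chosen. It is positive by \eqref{friedrichs}. If $\lambda\ge\sup\Psi$, we take finitely many disjoint balls, compactly contained in $O$, which fill half of its measure. They are admissible, and Lemma \ref{lm:psi} gives the bound on $\Phi$.

Otherwise, we use Lemma \ref{lm:MP} with $\rho$ so small that $\omega(f,\rho)^p\le D\,\E(f)/\lambda$. Then $\sum_ze_z(f)\le C\gamma|O|/A$. Let $Z$ be the finite set of those $z$ for which $m_z(f)\ge1/2$ and $K_z$ is $\gamma$-admissible. For $z\notin Z$ we have
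\[
|O\cap Q_z|\le\frac C\gamma\,e_z(f).
\]
Indeed, either $f-m_z(f)\ge1/2$ on $O$, or \eqref{bad} applies. If $A$ is large, it follows that $\sum_{z\in Z}|Q_z|\ge|O|/2$. For $z\in Z$ we also have $|K_z|\le|Q_z^*|\le2\int f\,dx\le2\,|\{f>0\}|$. The family $\{K_z\}_{z\in Z}$ has the required properties.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:5}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It is clear that (b) implies (c). The equivalence of (a) and (d) for $p=2$ is Proposition \ref{prop:symbol}.

\smallskip\noindent
{\it {\rm(a)} implies {\rm(b)}.} Let $\mu>\lambda_k(\Omega)$, and let $\mathcal A$ be a competitor for $\lambda_k(\Omega)$ on which $\E\le\mu$. We set $\lambda=A\,D\,\mu/\gamma$, with $A=A(N,p)$ to be chosen. It suffices to prove that $\Lambda_{k,\gamma}(\Omega)\le C\lambda$. If $\lambda\ge\sup\Psi$, this follows from Lemma \ref{lm:psi}, by taking $k$ disjoint balls compactly contained in $\Omega$.

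Otherwise, we use Lemma \ref{lm:MP} with $\rho$ so small that $\omega(u,\rho)^p\le D\mu/\lambda$ for all $u\in\mathcal A$. Let $Z$ be the set of those $z$ for which $K_z$ is $\gamma$-admissible, and suppose that $Z$ has fewer than $k$ elements. By \eqref{sum}, \eqref{bad} and \eqref{any},
\[
\|u\|_p^p\le\frac{C_1}\gamma\Big(\frac{D\,\E(u)}\lambda+\omega(u,\rho)^p\Big)+2^{p-1}\sum_{z\in Z}|Q_z|\,|m_z(u)|^p
\]
for $u\in\Lip(\Omega)$, with $C_1=C_1(N,p)$. By continuity, the same holds for $u\in X_0(\Omega)$. The map $u\mapsto(m_z(u))_{z\in Z}$ is odd and continuous, so it vanishes at some $u\in\mathcal A$. For this $u$ we obtain $1\le2C_1/A$, which is false if $A=4C_1$. Hence at least $k$ of the disjoint ellipsoids $K_z$ are $\gamma$-admissible, and $\Lambda_{k,\gamma}(\Omega)\le\Phi(K)\le C\lambda$.

\smallskip\noindent
{\it {\rm(c)} implies {\rm(a)}.} Let $\beta$ be as in Lemma \ref{lm:bump}. We fix an integer $n>2^N/\beta$ and set $m=n!$. Given $h\ne0$, we put $y=h/m$. We call a bounded open set $G$ {\it sparse} if $G\cap(G+jy)=\emptyset$ for $j=1,\dots,n$.

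{\it Step 1: a Poincar\'e inequality on sparse sets.} Let $G$ be sparse and let $K$ be an ellipsoid with $|h|_K\le1$. The sets $(K\cap G)+jy$, $j=0,\dots,n$, are disjoint and contained in $2K$. Thus $|K\cap G|<\beta|K|$, and $K$ is not $\gamma$-admissible for $G$. Consequently, every $\gamma$-admissible $K$ satisfies $|h|_K>1$. For such a $K$ there is $\xi$ with $\xi\cdot h=1$ and $|\xi\cdot x|\le|x|_K$ for all $x$. It follows that $\Phi(K)\ge\Psi(\xi)\ge\kappa(h)$. By (c),
\begin{equation}\label{sparse}
c_1\,\kappa(h)\,\|v\|_p^p\le\E(v)\qquad\text{for }v\in\Lip(G).
\end{equation}

{\it Step 2: functions with sparse support.} Let $u\in C_0^\infty(\R^N)$. We give $\R^{m+1}$ the maximum norm and define
\[
U(x)=\big(u(x),u(x+y),\dots,u(x+my)\big),\qquad r(a)=\frac{|a_m-a_0|}{8m}\quad\text{for }a=(a_0,\dots,a_m).
\]
The function $r$ is $\frac14$-Lipschitz, and $8m\,r(U(x))=|\Delta_hu(x)|$. For $a$ with $r(a)>0$, let
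\[
g_a(b)=\big(r(a)-|b-a|\big)_+,\qquad v_a=g_a\circ U,\qquad G_a=\{x:|U(x)-a|<2\,r(a)\}.
\]
If $x\in G_a$, then $r(U(x))>r(a)/2$, that is,
\begin{equation}\label{large}
|\Delta_hu(x)|>4m\,r(a).
\end{equation}
In particular, $G_a$ is bounded and $v_a\in\Lip(G_a)$.

We claim that $G_a$ is sparse. Suppose that $x$ and $x+jy$ both belong to $G_a$, with $1\le j\le n$. Then $|U(x+jy)-U(x)|<4\,r(a)$, so
\[
|u(x+(i+j)y)-u(x+iy)|<4\,r(a)\qquad\text{for }0\le i\le m .
\]
Since $j$ divides $m$, we may add these inequalities for $i=0,j,\dots,m-j$. This gives $|\Delta_hu(x)|<4m\,r(a)$, against \eqref{large}. The claim is proved, and so \eqref{sparse} applies to every $v_a$.

{\it Step 3: superposition.} Consider the measure $d\pi=r(a)^{-m-1}\,da$ on $\{r>0\}$. If $g_a(b)>0$, then $\frac34\,r(a)\le r(b)\le\frac54\,r(a)$ and $|a-b|\le\frac43\,r(b)$. Hence $\pi(\{a:g_a(b)>0\})\le C_\gamma$ for every $b$. Since each $g_a$ is $1$-Lipschitz,
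\[
\int|g_a(b)-g_a(b')|^p\,d\pi(a)\le C_\gamma\,|b-b'|^p .
\]
We take $b=U(x+w)$ and $b'=U(x)$, and integrate in $x$. This gives
\[
\int\|\Delta_wv_a\|_p^p\,d\pi(a)\le C_\gamma\,\|\Delta_wu\|_p^p\qquad\text{for every }w\in\R^N .
\]
With $w=t\theta$ and $t\to0$, Fatou's lemma gives the same bound for directional derivatives. Therefore $\int\E(v_a)\,d\pi\le C_\gamma\,\E(u)$.

On the other hand, if $|a-b|\le r(b)/2$, then $\frac78\,r(b)\le r(a)\le\frac98\,r(b)$ and $g_a(b)\ge\frac38\,r(b)$. Thus $\int g_a(b)^p\,d\pi(a)\ge c_\gamma\,r(b)^p$, and
\[
\int\|v_a\|_p^p\,d\pi(a)\ge c_\gamma\,\|\Delta_hu\|_p^p .
\]
We now write \eqref{sparse} for $v_a$ and integrate with respect to $\pi$. The constants do not depend on $h$ or $u$, so we obtain \eqref{T}.
\end{proof}

\subsection{Proof of the upper bound}
By Lemma \ref{lm:rules}(i), if $f_1,\dots,f_k\in\Lip(\Omega)$ are nonzero and have disjoint supports, the unit sphere of their span gives
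\begin{equation}\label{span}
\lambda_k(\Omega)\le2^{p-1}\max_{1\le i\le k}\frac{\E(f_i)}{\|f_i\|_p^p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $K_1,\dots,K_k$ be pairwise disjoint and $\gamma$-admissible. The functions $f_{K_i}$ of Lemma \ref{lm:bump} have disjoint supports and satisfy $\E(f_{K_i})\le C_\gamma\,\Phi(K_i)\,\|f_{K_i}\|_p^p$. We conclude by \eqref{span}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:universal}]
Let $\gamma=1/2$ and $\mu>\lambda_j(\Omega)$. By Theorem \ref{thm:lower}, there are $j$ disjoint admissible ellipsoids with $\Phi\le CD\mu$. Let $K$ be one of them, and assume for simplicity that it is centered at the origin. For an integer $\ell\ge1$, consider the sets \eqref{grid} associated with $\ell^{-1}K$.

At most $C\ell^N$ of the $Q_z$ meet $K$. By Lemma \ref{lm:bump}, at least $c\,\ell^N$ of them satisfy $|\{f_K=1\}\cap Q_z|\ge c\,|Q_z|$. Since $\sum_z\int_{Q_z^*}\Gamma(f_K)\,dx\le C\,\Phi(K)\,|K|$, at least half of these also satisfy
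\[
\int_{Q_z^*}\Gamma(f_K)\,dx\le C\,\Phi(K)\,|Q_z| .
\]
By keeping the most populated class of indices modulo $2\Z^N$, we may assume that the corresponding $Q_z^*$ are disjoint. We multiply $f_K$ by cut-off functions in $\Lip(Q_z^*)$ which equal $1$ on $Q_z$. By Lemma \ref{lm:rules}(ii), we obtain at least $c_2\,\ell^N$ functions in $\Lip(K\cap\Omega)$, where $c_2=c_2(N,p)$. They have disjoint supports, and their Rayleigh quotients are at most $C\,\Phi(\ell^{-1}K)$.

We do this in each of the $j$ ellipsoids, with $\ell=\lceil(k/(c_2j))^{1/N}\rceil$, and use \eqref{span}. It remains to observe that $\Phi(\ell^{-1}K)\le\ell^p\,\Phi(K)$ in general, and that $\Phi(\ell^{-1}K)=\ell^{sp}\,\Phi(K)$ for the fractional energy.
\end{proof}

\subsection{Proof of the bounds for the Poincar\'e-Sobolev constants}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
We write $\Theta=\Theta_{q,\gamma}(\Omega)$. For the lower bounds, let $u\in C_0^\infty(\Omega)$ with $\|u\|_q=1$, and set
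\[
a_j=|\{|u|>2^j\}|,\qquad f_j=\min\big\{1,(2^{-j}|u|-1)_+\big\},\qquad j\in\Z .
\]
The functions $2^jf_j$ are nondecreasing functions of $|u|$, and their sum is $|u|$. Hence
\begin{equation}\label{trunc}
\sum_j2^{jp}\,\E(f_j)\le\E(u).
\end{equation}
Whenever $a_{j+1}>0$, Lemma \ref{lm:levels} applies to $f_j$, with $|O|=a_{j+1}$ and $|\{f_j>0\}|=a_j$.

\smallskip\noindent
{\it Case $q\ge p$.} The upper bound follows by testing with $f_K$. For the lower bound we may assume $\Theta>0$. With $\vartheta=p/q$, Lemma \ref{lm:levels} gives
\[
a_{j+1}\le B\,\E(f_j)\,a_j^{1-\vartheta},\qquad\text{where }B=\frac{C\,D}{\gamma\,\Theta}.
\]
The sum $Y=\sum_j2^{jp}a_j^\vartheta$ is positive and finite. By H\"older's inequality and \eqref{trunc},
\[
2^{-p}\,Y=\sum_j2^{jp}a_{j+1}^\vartheta\le\sum_j\big(B\,2^{jp}\E(f_j)\big)^\vartheta\big(2^{jp}a_j^\vartheta\big)^{1-\vartheta}\le\big(B\,\E(u)\big)^\vartheta\,Y^{1-\vartheta}.
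\]
Thus $Y\le2^qB\,\E(u)$. We conclude because $1\le\big(\sum_j2^{(j+1)q}a_j\big)^\vartheta\le2^p\,Y$.

\smallskip\noindent
{\it Case $q<p$.} Let $r=q/(p-q)$. For $t>0$, put $t_j=t\,2^{-j(p-q)}$, so that $2^{jq}=(t/t_j)^r$. Since $V_\gamma$ is nondecreasing,
\begin{equation}\label{discrete}
c_q\,t^r\,\Theta^{-r}\le\sum_j2^{jq}\,V_\gamma(t_j)\le C_q\,t^r\,\Theta^{-r}.
\end{equation}
Note that $\Theta<\infty$, because $\Omega$ contains a ball.

For the lower bound, assume $\Theta>0$. If the bound for $\Phi$ in Lemma \ref{lm:levels} is at most $t_j$, then $a_{j+1}\le C\,V_\gamma(t_j)$. Otherwise, $a_{j+1}\le C\,D\,\E(f_j)/(\gamma\,t_j)$. By \eqref{trunc} and \eqref{discrete},
\[
1\le4^q\sum_j2^{jq}a_{j+1}\le\frac{C_q\,D}{\gamma\,t}\,\E(u)+C_q\,t^r\,\Theta^{-r}.
\]
We choose $t=c_q\,\Theta$, so that the last term equals $1/2$. This gives the lower bound.

For the upper bound, take $t=1$. For each $j$ in a finite set, choose a finite family of disjoint $\gamma$-admissible ellipsoids with $\Phi\le t_j$. Let $b_j$ be its total volume, and let $g_j$ be the sum of the corresponding functions $f_K$. By Lemmas \ref{lm:rules} and \ref{lm:bump}, we have $\E(g_j)\le C_\gamma\,t_j\,b_j$ and $|\{g_j=1\}|\ge\beta\,b_j$. With $g=\max_j2^jg_j$ and $Y=\sum_j2^{jq}b_j$, it follows that
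\[
\E(g)\le\sum_j2^{jp}\E(g_j)\le C_\gamma\,Y,\qquad\|g\|_q^q\ge(1-2^{-q})\sum_j2^{jq}\,|\{g\ge2^j\}|\ge c_q\,\beta\,Y .
\]
Hence $\lambda_{p,q}(\Omega)\le C_{q,\gamma}\,Y^{-1/r}$ whenever $Y>0$. The supremum of the possible values of $Y$ is the sum in \eqref{discrete}, which completes the proof.
\end{proof}

\appendix

\section{Criteria for the translation inequality}\label{sec:app}

\begin{lemma}\label{lm:dilation}
Suppose that
\begin{equation}\label{dilation}
\int\|\Delta_{\tau h}u\|_p^p\,d\nu(h)\le M\,\E(u),\qquad\text{for }\tfrac12\le\tau\le1,\ u\in C_0^\infty(\R^N).
\end{equation}
Then \eqref{T} holds with $D=(N+1)^p\,(32^pM+1)$.
\end{lemma}

\begin{proof}
Fix $u$ and set $w(v)=\sup_{0\le t\le1}\|\Delta_{tv}u\|_p$. For fixed $v$, the function $g(t)=\|\Delta_{tv}u\|_p$ satisfies $g(t)\le g(\tau)+g(\tau+t)$. Integrating over $\tau\in[1/2,3/4]$, we get $g(t)\le8\int_{1/2}^1g$ for $0\le t\le1/4$. By subadditivity, $w(v)\le32\int_{1/2}^1g$. Jensen's inequality and \eqref{dilation} then give
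\[
\int w(v)^p\,d\nu(v)\le16^pM\,\E(u).
\]

For $a>0$, consider the symmetric set $H=\{w<a\}$, and let $\xi\in H^\circ$. Then $w(v)\ge a$ whenever $|\xi\cdot v|>1$. If $\xi\cdot v\ne0$, we apply this to $nv$, where $n=\lfloor1/|\xi\cdot v|\rfloor+1$. Since $w(nv)\le n\,w(v)$, we find
\[
a\,\min\{1,|\xi\cdot v|\}\le2\,w(v).
\]
Likewise, $w(t\theta)\le t\,\|\theta\cdot\nabla u\|_p$ for $t>0$, which gives $a\,|\xi\cdot\theta|\le\|\theta\cdot\nabla u\|_p$. Therefore
\[
a^p\,\Psi(\xi)\le(32^pM+1)\,\E(u)\qquad\text{for }\xi\in H^\circ .
\]

Now let $\kappa(h)>0$, and take any $a$ with $a^p\,\kappa(h)>(32^pM+1)\,\E(u)$. Then $\Psi<\kappa(h)$ on $H^\circ$. Since $\Psi$ is nondecreasing along rays, this forces $\xi\cdot h<1$ for all $\xi\in H^\circ$. Thus $h\in H^{\circ\circ}$, the closed convex hull of $H$. By Carath\'eodory's theorem, $h$ is a limit of sums $\sum_{i=0}^Nt_iv_i$, with $v_i\in H$ and $0\le t_i\le1$. Hence $\|\Delta_hu\|_p\le(N+1)\,a$, and \eqref{T} follows.
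\end{proof}

\begin{proposition}\label{prop:classes}
Let $\sigma$ be arbitrary and let $\nu=\nu_1+\nu_2$. Assume that $\nu_1(tA)\le t^N\nu_1(A)$ for all Borel sets $A$ and all $t\ge1$. Assume that $\nu_2$ is rotation invariant, and that it vanishes if $N=1$. Then \eqref{T} holds with $D=D(N,p)$.
\end{proposition}

The first two types of measures in Remark \ref{rmk:scope}, and their sums, satisfy the condition on $\nu_1$.

\begin{proof}
Let $1/2\le\tau\le1$. The image of $\nu_1$ under $h\mapsto\tau h$ is at most $2^N\nu_1$. If $N\ge2$, the vector $\tau h$ is the sum of two vectors of length $|h|$. By subadditivity and averaging over rotations,
\[
\int\|\Delta_{\tau h}u\|_p^p\,d\nu_2\le2^p\int\|\Delta_hu\|_p^p\,d\nu_2 .
\]
So \eqref{dilation} holds with $M=\max\{2^N,2^p\}$.
\end{proof}

\begin{proposition}\label{prop:symbol}
For $p=2$, conditions {\rm(a)} and {\rm(d)} of Theorem \ref{thm:lower} are equivalent.
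\end{proposition}

\begin{proof}
With the unitary Fourier transform, $\E(u)=\int\psi\,|\widehat u|^2\,d\xi$. Thus (d) implies \eqref{dilation}, and so (a).

Conversely, \eqref{T} extends to complex Schwartz functions. By Plancherel's theorem, it gives
\[
\kappa(h)\,|e^{i\xi\cdot h}-1|^2\le D\,\psi(\xi)\qquad\text{for all $\xi$ and all }h\ne0 .
\]
Let $0<\lambda<\Psi(\xi)/(N+1)$. By Lemma \ref{lm:psi} we have $\xi\notin S_\lambda$, so there is $h$ with $\xi\cdot h=1$ and $\xi'\cdot h<1$ for all $\xi'\in S_\lambda$. Then $\kappa(h)\ge\lambda$, whence $\lambda\,|e^i-1|^2\le D\,\psi(\xi)$. We have shown that $\Psi\le C\,D\,\psi$. Since $\psi(\tau\xi)\le4\,\Psi(\xi)$ for $0\le\tau\le1$, condition (d) follows.
\end{proof}

\begin{example}[The translation inequality can fail]
Let $N=1$, $\sigma=0$, and let $\nu$ be the Dirac mass at $1$. Then $\kappa(1/2)=1$. Take $u(x)=\sin(2\pi x)\,\eta(x/R)$, with $0\ne\eta\in C_0^\infty(\R)$. As $R\to\infty$, the quantity $\|\Delta_{1/2}u\|_p^p$ has order $R$, while $\E(u)=O(R^{1-p})$.
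\end{example}

\begin{example}[Balls are not enough]\label{ex:balls}
Let $N=2$, $0<s_1<s_2<1$ and
\[
\E(u)=\sum_{i=1}^2\int_0^\infty\|\Delta_{t\mathbf e_i}u\|_p^p\,\frac{dt}{t^{1+s_ip}} .
\]
Let $\Omega=(-\delta,\delta)\times\R$. Theorem \ref{thm:upper}, applied with long ellipses contained in $\Omega$, gives $\lambda_1(\Omega)=O(\delta^{-s_1p})$ as $\delta\to0$. By Lemma \ref{lm:bump}, a $\gamma$-admissible ball $B$ has radius at most $C_\gamma\,\delta$. Hence $\Phi(B)\ge c_\gamma\,\delta^{-s_2p}$, which is of larger order.
\end{example}

\end{document}
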